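\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{application}[theorem]{Application}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimB}{dim_B}
\DeclareMathOperator{\dimP}{dim_P}
\newcommand{\udim}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\bt}{\mathbf t}

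\title[Sums of random self-similar sets]{Dimension and Measure of Sums of Random Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dimension formula for the arithmetic sum of $k$ independent random self-similar sets. Each summand is generated by a labelled Galton--Watson tree and a system of homotheties, and no separation is assumed. On the line the contraction ratios are arbitrary. In higher dimensions, different summands are required to have commensurable ratios. The dimension of the sum is the minimum over the cube $[0,1]^k$ of a pressure built from mixed norms, almost surely for all translation vectors at once. For integer systems whose trees can die out, the same pressure decides whether the sum has positive Lebesgue measure, the critical case included. In particular, we find the dimension of the difference of two $L$-adic random Cantor sets and the exact condition for it to have positive measure.
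\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the size of the sum
\[
\Lambda=\Lambda_1+\dots+\Lambda_k=\{x_1+\dots+x_k:\ x_j\in\Lambda_j\}
\]
of independent random self-similar sets. Two examples will accompany us.

\begin{example}\label{ex:DS}
Cut $[0,1]$ into $L$ equal intervals, keep the $i$-th one with probability $p_i$ independently ($0\le i<L$), and repeat inside every interval that was kept. Call the limit set $E_1$. Let $E_2$ be an independent set of the same kind with probabilities $q_i$. We assume $\sum p_i>1$ and $\sum q_i>1$. The difference $E_1-E_2$ was studied by Dekking and Simon \cite{DS} as a random model for a conjecture of Palis.
\end{example}

\begin{example}\label{ex:three}
Take $L=9$ and three sets of the above kind. In $\Lambda_1$ and $\Lambda_2$ the digits $0$ and $1$ are always kept and the others never. In $\Lambda_3$ each digit is kept with probability $2/9$.
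\end{example}

Orgov\'anyi and Simon \cite{OS} considered a single random set, generated by an overlapping iterated function system (IFS) with ratio $1/L$ and integer translations. Under a primitivity assumption, they showed that its dimension is the minimum over $[0,1]$ of a pressure function defined by expectation matrices.

A sum of sets with a common ratio is also a random subset of an overlapping self-similar set, but it is not generated by a Galton--Watson tree. Two cylinders of $\Lambda_1\times\dots\times\Lambda_k$ evolve independently only when they differ in every coordinate. This dependence changes the answer: in Example~\ref{ex:three} the one-parameter formula gives a wrong value. We show that the correct formula has one parameter for each summand:
\[
\dimH(\Lambda_1+\dots+\Lambda_k)=\min_{\theta\in[0,1]^k}P(\theta)
\]
almost surely on non-extinction. The pressure $P$ is defined in Section~\ref{sec:pressure}. On the line the formula holds for arbitrary self-similar IFSs, with no integrality, primitivity or separation assumption. It also holds simultaneously for all linear combinations $\sum a_j\Lambda_j$, each with its own pressure. The precise statement is Theorem~\ref{thm:dim}. Theorem~\ref{thm:leb} shows that, for integer systems, the behaviour of $P$ at the origin decides whether the sum has positive Lebesgue measure.

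\subsection{Setup and notation}
We write $[k]=\{1,\dots,k\}$ and $|\theta|=\sum_j|\theta_j|$. The closed ball is $B(y,r)$, and $H$ is Shannon entropy. The letter $C$ denotes constants that may depend on the IFSs and the offspring distributions, but not on the scale, and $x\lesssim y$ means $x\le Cy$. We say that $\xi$ \emph{almost determines} $\zeta$ if each value of $\xi$ is compatible with at most $C$ values of $\zeta$. In that case $H(\zeta\mid\xi)\le\log C$.

\section{Model}

\subsection{The deterministic systems}
Let $\I_1,\dots,\I_k$ be disjoint finite alphabets with union $\I$. For $j\in[k]$ consider the IFS
\[
\mathcal S_j=\{S_i(x)=r_ix+t_i\}_{i\in\I_j},\qquad 0<|r_i|<1,\quad t_i\in\R^d .
\]
The ratios are fixed throughout. When the dependence on $\bt=(t_i)_{i\in\I}$ matters, we indicate it by a superscript. For a word $w=i_1\dots i_n\in\I_j^*$, its \emph{ratio} is $r_w=r_{i_1}\cdots r_{i_n}$, and $\pi(w)=S_{i_1}\circ\dots\circ S_{i_n}(0)$. We extend $\pi$ to infinite words by taking limits.

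A \emph{tuple} is a list $w=(w_1,\dots,w_k)$ in which $w_j$ is a word over $\I_j$. For $A\subset[k]$ put $w_A=(w_j)_{j\in A}$. For $a\in\R^k$ put
\[
F_a(w)=\sum_j a_j\pi(w_j),\qquad F=F_{(1,\dots,1)}.
\]
Tuples are concatenated coordinatewise, and
\begin{equation}\label{eq:concat}
F_a(uv)=F_a(u)+F_{a'}(v),\qquad a'_j=a_jr_{u_j}.
\end{equation}
We let $R$ be an upper bound for $\sum_j|\pi(w_j)|$, valid for all tuples and locally uniformly in $\bt$. The map $\bt\mapsto\pi^{\bt}(w_j)$ is Lipschitz, uniformly in $w_j$.

For $0<r<1$, let $\W_j(r)$ consist of the words $w\in\I_j^*$ with $|r_w|\le r$ that have no proper prefix with this property. Put
\[
\W(r)=\prod_j\W_j(r),\qquad Y_r(w)=\lfloor F(w)/r\rfloor\in\Z^d .
\]

\begin{definition}
Indices $j$ and $j'$ \emph{resonate} if $j=j'$, or if $\log|r_i|/\log|r_{i'}|\in\mathbb Q$ for all $i\in\I_j$ and $i'\in\I_{j'}$. This is an equivalence relation, and we call its classes \emph{resonance classes}. The family is \emph{resonant} if there is only one class. It is an \emph{integer family} if, for some integer $L\ge2$, we have $r_i=1/L$ and $Lt_i\in\Z^d$ for all $i\in\I$.
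\end{definition}

\begin{fact}\label{fact:align}
Let the family be resonant. There is $n_0$ such that every $w\in\W_j(r)$ has an extension $\bar w$, by at most $n_0$ letters, with $r_{\bar w}>0$. If $k\ge2$, there are moreover $\rho\in(0,1)$ and $n_1\in\N$ such that:
\begin{enumerate}
\item $r_{\bar w}=\rho^{n+n_1}$ whenever $\rho^{n+1}<r\le\rho^n$;
\item for each $v\in\I_j^*$ we have $r_v=\rho^nr_{v'}$ for some $n\ge0$ and some $v'\in\I_j^*$ of length at most $n_0$.
\end{enumerate}
\end{fact}
\begin{proof}
For $k=1$, append a letter of negative ratio if necessary. For $k\ge2$, choose $\rho$ and even integers $e_i>0$ with $r_i^{e_i}=\rho$ for all $i\in\I$. Deleting copies of each letter $i$ in groups of $e_i$ gives (2). For (1), append fewer than $e_i$ copies of each $i\in\I_j$ so that its number of occurrences becomes divisible by $e_i$. The ratio is then $\rho^{n'}$ with $n\le n'\le n+n_1$, for a constant $n_1$. Now append $(n+n_1-n')e_i$ copies of one letter $i$.
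\end{proof}

We fix these extensions for each $r$. Thus, for a resonant family and $w\in\W(r)$, all coordinates of $\bar w=(\bar w_j)_j$ have the same ratio. It lies in $[\kappa r,r]$ for a constant $\kappa>0$.

\subsection{Substitution random sets and their sums}
For each $j$ fix an \emph{offspring distribution}, that is, a probability measure on the subsets of $\I_j$. Attach to every $w\in\I_j^*$ a random set $\omega_w$ with this law, independently over all $j$ and $w$. The word $i_1\dots i_n$ is \emph{retained} if $i_l\in\omega_{i_1\dots i_{l-1}}$ for all $l\le n$. A tuple is retained if all its coordinates are. The retained words over $\I_j$ form a tree $\T_j$, with set of infinite rays $\partial\T_j$. We define
\[
\Lambda_j=\pi(\partial\T_j),\qquad \Lambda=\Lambda_1+\dots+\Lambda_k .
\]
\emph{Non-extinction} is the event that every $\partial\T_j$ is non-empty.

Let $p_i$ be the probability that the letter $i$ belongs to an offspring set. The word $w=i_1\dots i_n$ is retained with probability $p(w)=p_{i_1}\cdots p_{i_n}$. For a tuple $u$ put $p(u_A)=\prod_{j\in A}p(u_j)$ and $p(u)=p(u_{[k]})$. We delete the letters with $p_i=0$ and assume that $\sum_{i\in\I_j}p_i>1$ for every $j$. Then non-extinction has positive probability, and on this event every $\partial\T_j$ is almost surely infinite.

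Define $s_j>0$ by $\sum_{i\in\I_j}p_i|r_i|^{s_j}=1$. Then $w\mapsto p(w)|r_w|^{s_j}$ is a probability vector on $\W_j(r)$, which we call the \emph{natural law}.

\section{Mixed norms and the pressure function}\label{sec:pressure}

Let $\phi$ be a non-negative function of tuples with finite support. To \emph{sum out the coordinate $j$ with exponent} $\tau\in(0,1]$ means to replace $\phi$ by
\[
\Big(\sum_{w_j}p(w_j)\,\phi(w)^{1/\tau}\Big)^{\tau}.
\]
For $\tau=0$ we take $\max_{w_j}\phi(w)$ instead. Let $\Omega$ be a finite set of tuples and $\theta\in[0,1]^k$. Starting from the indicator of $\Omega$, sum out each coordinate $j$ with exponent $\theta_j$, in increasing order of $\theta_j$. The order among equal exponents is irrelevant. We denote the result by $\|\Omega\|_\theta$. For instance, if $k=2$ and $0<\theta_1\le\theta_2$, then
\[
\|\Omega\|_\theta=\bigg(\sum_{w_2}p(w_2)\Big(\sum_{w_1:\,(w_1,w_2)\in\Omega}p(w_1)\Big)^{\theta_1/\theta_2}\bigg)^{\theta_2}.
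\]

\begin{definition}[Pressure function]
For $\theta\in[0,1]^k$ let
\[
Z_r(\theta)=\sum_{y\in\Z^d}\big\|\{w\in\W(r):Y_r(w)=y\}\big\|_\theta,
\qquad
P(\theta)=\limsup_{r\to0}\frac{\log Z_r(\theta)}{\log(1/r)} .
\]
We put $D=\min_{\theta\in[0,1]^k}P(\theta)$. For a resonance class $J$, we write $P_J$ and $D_J$ for the same quantities of the subfamily indexed by $J$.
\end{definition}

We show in Section~\ref{sec:prelim} that $P$ is convex and Lipschitz, and that the upper limit is a limit for resonant families. On the diagonal, with the convention $0^0=0$,
\begin{equation}\label{eq:diag}
Z_r(\tau,\dots,\tau)=\sum_y\big(\E\,\#\{w\in\W(r)\text{ retained}:Y_r(w)=y\}\big)^\tau .
\end{equation}
For a single integer IFS, $P$ is therefore the pressure of \cite{OS} divided by $\log L$.

\section{The main theorems}

\begin{theorem}[Main theorem]\label{thm:dim}
Assume that $d=1$ or that the family is resonant. Then, almost surely on non-extinction, for every $\bt\in(\R^d)^{\I}$,
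\begin{equation}\label{eq:main}
\dimH\Lambda^{\bt}=\dimB\Lambda^{\bt}=\dimP\Lambda^{\bt}=\min_{\theta\in[0,1]^k}P^{\bt}(\theta).
\end{equation}
For $d=1$ this value equals $\min\{1,\sum_JD_J^{\bt}\}$, where $J$ runs over the resonance classes.
\end{theorem}

Applying a linear map to $\Lambda_j$ amounts to applying it to the translations $t_i$, $i\in\I_j$. So the theorem describes all linear combinations and all projections outside a single null event.

\begin{theorem}\label{thm:leb}
For an integer family, consider the condition
\begin{equation}\label{eq:cond}
\text{there is $c>0$ such that }P(\theta)\ge d+c|\theta|\text{ for all }\theta\in[0,1]^k.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:cond} holds, then $\Leb(\Lambda)>0$ almost surely on non-extinction.
\item If \eqref{eq:cond} fails and every offspring distribution gives positive probability to the empty set, then $\Leb(\Lambda)=0$ almost surely.
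\end{enumerate}
\end{theorem}

The extra hypothesis in (2) cannot be dropped. If $k=1$ and all $L$-adic intervals are always kept, then $\Lambda=[0,1]$ and $P\equiv1$.

\begin{application}[Application to Example~\ref{ex:DS}]\label{app:DS}
For $e\in\Z$ let $m(e)=\sum_{i-i'=e}p_iq_{i'}$. For $0\le\eta<L$ let
\[
\mathbf M_\eta=\begin{bmatrix}m(\eta)&m(\eta+1)\\ m(\eta-L)&m(\eta+1-L)\end{bmatrix}.
\]
Let $\|\cdot\|$ be the sum of the entries. Let $\chi=\inf_n\frac1n\E\log\|\mathbf M_{\eta_1}\cdots\mathbf M_{\eta_n}\|\in[-\infty,\infty)$ be the Lyapunov exponent for independent uniform digits $\eta_l$. Almost surely on non-extinction the following hold.
\begin{itemize}
\item The Hausdorff, box and packing dimensions of $E_1-E_2$ equal
\[
\min_{\tau\in[0,1]}\ \lim_{n\to\infty}\frac1{n\log L}\log\sum_{\eta_1,\dots,\eta_n}\|\mathbf M_{\eta_1}\cdots\mathbf M_{\eta_n}\|^\tau .
\]
\item If all $p_i,q_i<1$, then $\Leb(E_1-E_2)>0$ if and only if $\chi>0$.
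\item For every irrational $a$, we have $\dimH(E_1+aE_2)=\min\{1,s_1+s_2\}$.
\end{itemize}
These statements are derived in Section~\ref{sec:meaning}.
\end{application}

\begin{application}[Application to Example~\ref{ex:three}]
Let $r=9^{-n}$. The expectations in \eqref{eq:diag} are at most $(8/9)^n$ and add up to $8^n$. Hence the minimum of $P$ on the diagonal is $\log_98$. On the other hand, $\pi(w_1)+\pi(w_2)$ takes only $3^n$ values, so $Z_r(0,0,1)=6^n$. The dimension is therefore at most $\log_96$, and the minimum in \eqref{eq:main} cannot be restricted to the diagonal.
\end{application}

\section{Sums and projections of random Cantor sets}

\subsection{Historical overview}
A minimum of a pressure over $[0,1]$ appears in the dimension formula of Dekking and Grimmett \cite{DG} and Falconer \cite{Fa} for coordinate projections of fractal percolation. Barral and Feng \cite{BF} gave its counterpart for measures and a variational principle. Orgov\'anyi and Simon treated overlapping integer systems, for Lebesgue measure in \cite{OS1} and for dimension in \cite{OS}. All of these results concern one tree.

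For Example~\ref{ex:DS}, Dekking and Simon \cite{DS} and Dekking and Kuijvenhoven \cite{DK} studied the existence of intervals, using $2\times2$ expectation matrices like those above. M\'ora, Simon and Solomyak \cite{MSS} gave a sufficient condition for positive measure and showed that positive measure can occur without intervals. More is known when all retention probabilities of a summand are equal. In that setting, Rams and Simon \cite{RS} treated all projections simultaneously and found intervals in sums, Shmerkin and Suomala \cite{SS} studied products and patterns, and Bai, Chen and Peres \cite{BCP} estimated hitting probabilities of sums. To our knowledge, neither a dimension formula nor an exact criterion for positive measure was available for inhomogeneous resonant sums, even in Example~\ref{ex:DS}.

For two deterministic self-similar sets that do not resonate, the last assertion of Theorem~\ref{thm:dim} is due to Peres and Shmerkin \cite{PS}; see also Hochman and Shmerkin \cite{HS}. Bruce and Jin \cite{BJ} proved a version for two independent percolations with multiplicatively independent ratios.

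\subsection{Origins of the methods}
The correspondence between iterated sums and weighted entropies is familiar from self-affine sponges \cite{KP}. The extension of a set function to the cube used below is Lov\'asz's \cite{Lo}. Our spread tuples are a weighted geometric form of Talagrand's spread measures \cite{Ta}, and the conditioning in Lemma~\ref{lem:link} is borrowed from work on sunflowers \cite{ALWZ}. Lemma~\ref{lem:perc} extends the second moment method for percolation on trees \cite{Ly} to higher moments and several trees. The torus rotation in Section~\ref{sec:nonres} follows \cite{PS,HS}. The end of the proof of Lemma~\ref{lem:nec} is a superadditive form of a theorem of Kesten \cite{Ke}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy and pressure}
Random tuples always take finitely many values. For a random tuple $X$ and $A\subset[k]$ let
\[
f(X;A)=H(X_A)+\E\log p(X_A),\qquad f_r(X;A)=H\big(X_A,Y_r(X)\big)+\E\log p(X_A).
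\]
For $\theta\in[0,1]^k$ put $f(X;\theta)=\int_0^1f(X;\{j:\theta_j>s\})\,ds$, and define $f_r(X;\theta)$ in the same way.

\begin{lemma}\label{lem:entropy}
Let $\Omega$ be a finite non-empty set of tuples. The following hold for arbitrary positive weights $p_i$.
\begin{enumerate}
\item $\log\|\Omega\|_\theta=\max_{X\in\Omega}f(X;\theta)$ and $\log Z_r(\theta)=\max_{X\in\W(r)}f_r(X;\theta)$. Both are convex in $\theta$.
\item $\max_{X\in\W(r)}\min_Af_r(X;A)=\min_\theta\log Z_r(\theta)$.
\item $\max_{X\in\Omega}\min_{A\ne\emptyset}f(X;A)\ge\min_{|\theta|\ge1}\log\|\Omega\|_\theta$.
\end{enumerate}
Here the maxima are over the laws of random tuples with values in the indicated set.
\end{lemma}
\begin{proof}
Order the indices so that $\theta_1\le\dots\le\theta_k$, and put
\[
h_j=H(X_j\mid X_{j+1},\dots,X_k)+\E\log p(X_j).
\]
By the chain rule, $f(X;A)\ge\sum_{j\in A}h_j$, with equality for the sets $A=\{j:\theta_j>s\}$. Thus $f(X;\theta)=\sum_j\theta_jh_j$. Gibbs' inequality states that, over probability vectors $q$,
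\[
\max_q\sum_wq(w)\Big(\tau\log\frac{p(w)}{q(w)}+\log\phi(w)\Big)=\log\Big(\sum_wp(w)\phi(w)^{1/\tau}\Big)^\tau,
\]
with $\log\max\phi$ on the right for $\tau=0$. Use it to optimize the law of $X_1$ given $X_2,\dots,X_k$, then the law of $X_2$ given $X_3,\dots,X_k$, and so on. This gives the first identity. For the second, condition on $Y_r(X)$ and optimize its law last.

For a probability vector $\alpha$ on the subsets of $[k]$, put $\theta(\alpha)_j=\sum_{A\ni j}\alpha_A$. The chain rule inequality above shows that
\[
f(X;\theta)=\min\Big\{\sum_A\alpha_Af(X;A):\ \theta(\alpha)=\theta\Big\},
\]
and the same holds for $f_r$. This gives convexity. Since $f(X;A)$ and $f_r(X;A)$ are concave in the law of $X$, the minimax theorem lets us exchange $\max_X$ and $\min_\alpha$. This proves (2). It also proves (3), because $|\theta(\alpha)|\ge1$ when $\alpha_\emptyset=0$.
\end{proof}

From the definition, $|f(X;\theta)-f(X;\theta')|\le2\max_A|f(X;A)|\,|\theta-\theta'|$, and likewise for $f_r$. So for $r\le1/2$ and non-empty $\Omega\subset\W(r)$,
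\begin{equation}\label{eq:lip}
\log Z_r(\theta)\text{ and }\log\|\Omega\|_\theta\text{ are $C\log(1/r)$-Lipschitz in }\theta .
\end{equation}
In particular, $P$ is convex and Lipschitz. Clearly $P(0)\le d$. The vectors $\lfloor\sum_{j\in J}\pi(X_j)/r\rfloor$, taken over all classes $J$, almost determine $Y_r(X)$. Subadditivity of entropy therefore gives $P(\theta)\le\sum_JP_J(\theta_J)$, and so
\begin{equation}\label{eq:Dstar}
D\le D_*:=\min\Big\{d,\sum_JD_J\Big\}.
\end{equation}
For a resonant family, $D_*=D$.

\begin{lemma}\label{lem:limit}
For a resonant family, $\log Z_r(\theta)/\log(1/r)\to P(\theta)$ uniformly in $\theta$, and $Z_r(\theta)\lesssim r^{-P(\theta)}$.
\end{lemma}
\begin{proof}
Take independent $X\in\W(r)$ and $X'\in\W(r')$. Let $X''\in\W(rr')$ be the coordinatewise prefix of $\bar XX'$. It is obtained by deleting boundedly many letters. Hence $X''_A$ almost determines $(X_A,X'_A)$, and $p(X_A)p(X'_A)\lesssim p(X''_A)$. If $\lambda\in[\kappa r,r]$ is the common ratio of $\bar X$, then
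\[
F(X'')=F(\bar X)+\lambda F(X')+O(rr').
\]
Write $Y=Y_r(X)$, $Y'=Y_{r'}(X')$ and $Y''=Y_{rr'}(X'')$. Then $Y''$ almost determines $Y$, and $(X,Y'')$ almost determines $Y'$. Thus
\[
H(X''_A,Y'')\ge H(X_A,Y)+H(X'_A,Y''\mid X)-C\ge H(X_A,Y)+H(X'_A,Y')-2C .
\]
By Lemma~\ref{lem:entropy}(1), $\log Z_r(\theta)-C$ is a superadditive function of $\log(1/r)$ for a suitable $C$. It is bounded on bounded intervals, so Fekete's lemma gives the limit and the inequality. Uniformity follows from \eqref{eq:lip}.
\end{proof}

\subsection{Spread tuples}
\begin{definition}
A random tuple $X$ is \emph{$(\delta,r,a)$-spread} if
\[
\PP\big(X_A=u_A,\ F_a(X)\in B(y,r)\big)\le\delta\,p(u_A)
\]
for all $A\subset[k]$, all tuples $u$ and all $y\in\R^d$. We omit $a$ when $a=(1,\dots,1)$. A random tuple $X$ is a \emph{block} if each ratio $r_{X_j}$ is a positive constant and $\PP(X_A=u_A)\le p(u_A)/2$ for all $A\ne\emptyset$ and all $u$.
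\end{definition}

\begin{lemma}\label{lem:rep}
Let $\Omega$ be a finite non-empty set of tuples. Let $N$ be the number of values of $\lfloor F_a(w)/r\rfloor$ on the retained $w\in\Omega$. There is a random tuple $X\in\Omega$ with
\[
\PP\big(X_A=u_A,\ \lfloor F_a(X)/r\rfloor=y\big)\le p(u_A)/\E N\qquad\text{for all }A,u,y.
\]
In particular, $X$ is $(3^d/\E N,r,a)$-spread.
\end{lemma}
\begin{proof}
Order $\Omega$. For each value attained, select the first retained tuple with that value. Give $X$ the law $w\mapsto\PP(w\text{ is selected})/\E N$. At most one selected tuple has the value $y$, and it can agree with $u$ on $A$ only if all $u_j$, $j\in A$, are retained.
\end{proof}

Let $N_r$ be the number of values of $Y_r$ on the retained tuples of $\W(r)$. The tuple given by Lemma~\ref{lem:rep} satisfies $f_r(X;A)\ge\log\E N_r$ for every $A$. Hence
\begin{equation}\label{eq:first}
\PP(\text{non-extinction})\le\E N_r\le Z_r(\theta)\qquad\text{for all }\theta .
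\end{equation}
In particular, $D\ge0$.

\begin{lemma}\label{lem:link}
Let $X$ be $(\delta,r,a)$-spread, with constant ratios $\lambda_j>0$ such that $|a_j|\lambda_j\le\Gamma r$. For each $j$, let $U_j$ and $V_j$ be random words over $\I_j$ with constant ratios $\lambda_j$ and $\lambda'_j>0$. Assume that $\PP(U_j=u)\le p(u)$ and $\PP(V_j=u)\le p(u)/2$ for all $u$. Then there is a $(C\delta,r,a)$-spread block with ratios $\lambda_j\lambda'_j$, where $C$ depends only on $d$ and $\Gamma R$.
\end{lemma}
\begin{proof}
Choose $A'\subset[k]$ and $v$ to maximize $\beta=\PP(X_{A'}=v_{A'})/p(v_{A'})$. The choice $A'=\emptyset$ shows that $\beta\ge1$. Define $X'$ as follows. Its coordinates outside $A'$ are those of $X$ conditioned on $X_{A'}=v_{A'}$. Its coordinates $j\in A'$ are independent copies of $U_j$.

Let $A$ be disjoint from $A'$. Maximality gives $\PP(X'_A=u_A)\le p(u_A)$. The spread property for $A\cup A'$, applied to a translated ball, gives
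\[
\PP\Big(X'_A=u_A,\ \sum_{j\notin A'}a_j\pi(X'_j)\in B(y,r)\Big)\le\delta\,p(u_A)/\beta .
\]
Conditioning on $X'_{A'}$, we conclude that $X'$ is $(\delta,r,a)$-spread and that $\PP(X'_A=u_A)\le p(u_A)$ for every $A$.

Now append independent copies of the $V_j$. Since the ratios are constant, $X'_jV_j$ determines $X'_j$ and $V_j$. Also $|F_a(X'V)-F_a(X')|\le\Gamma Rr$ by \eqref{eq:concat}. So $X'V$ is the required block.
\end{proof}

\subsection{Random measures on products of trees}
For $i\ge1$ and $j\in[k]$, let $\mathcal V^i_j\subset\I_j^*$ be a non-empty set of non-empty words with a common ratio. Assume that all these words have length at most $\ell$. Put $\Sigma=\prod_{i\ge1}\prod_j\mathcal V^i_j$. We view $x=(x^1,x^2,\dots)\in\Sigma$ as a tuple of infinite words, and write $x_j|m=x_j^1\cdots x_j^m$ and $x|m=(x_j|m)_j$. The word $x_j|m$ determines $x_j^1,\dots,x_j^m$. Let $\Sigma_\T$ be the set of $x\in\Sigma$ with $x_j\in\partial\T_j$ for all $j$. For a finite measure $\mu$ on $\Sigma$, define
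\[
\mathcal E(\mu)=\sum_{m_1,\dots,m_k\ge0}\ \max_u\frac{\mu\{x:\ x_j|m_j=u_j\text{ for all }j\}}{p(u)} .
\]

\begin{lemma}\label{lem:perc}
If $\mu\ne0$ and $\mathcal E(\mu)<\infty$, there is a random measure $\nu$, carried by $\Sigma_\T\cap\operatorname{supp}\mu$, with $\PP(\nu\ne0)>0$. For every clopen $E\subset\Sigma$ and every integer $q\ge1$, it satisfies
\[
\E\,\nu(E)^q\le\big(C_\ell\,q^k\,\mathcal E(\mu|_E)\big)^q .
\]
\end{lemma}
\begin{proof}
Let $Q_n(x)=\mathbf 1\{x|n\text{ is retained}\}/p(x|n)$ and $\nu_n=Q_n\mu$. Each $\nu_n(E)$ is a martingale with mean $\mu(E)\le\mathcal E(\mu|_E)$.

Fix $z^{(1)},\dots,z^{(q-1)},x\in\Sigma$. Let $m_j\le n$ be maximal such that $x_j|m_j=z_j^{(h)}|m_j$ for some $h$. If $m_j<n$, then $x_j|(m_j+1)$ is a prefix of no $z_j^{(h)}|n$. The offspring sets at and below this word are then independent of all the $Q_n(z^{(h)})$. Since $p(x_j|(m_j+1))\ge(\min_ip_i)^\ell p(x_j|m_j)$, we get
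\[
\E\Big[Q_n(x)\prod_hQ_n(z^{(h)})\Big]\le\frac{C_\ell}{\prod_jp(x_j|m_j)}\ \E\prod_hQ_n(z^{(h)}).
\]
For given $(m_j)_j$ there are at most $q^k$ possibilities for $(x_j|m_j)_j$. So the integral of the fraction over $x\in E$ is at most $C_\ell q^k\mathcal E(\mu|_E)$. Induction on $q$ proves the moment bound for $\nu_n$.

There are countably many clopen sets, so $\nu_n$ converges weakly to some $\nu$ almost surely. The bound passes to $\nu$ by Fatou's lemma. The case $q=2$ gives $\E\nu(\Sigma)=\mu(\Sigma)>0$. Finally, $\nu$ vanishes outside $\operatorname{supp}\mu$ and on each open set $\{Q_n=0\}$.
\end{proof}

\section{Meaning and implications of the theorems}\label{sec:meaning}

For a resonant family, Lemmas~\ref{lem:entropy} and~\ref{lem:limit} turn \eqref{eq:main} into a variational principle:
\begin{equation}\label{eq:var}
D=\lim_{r\to0}\frac1{\log(1/r)}\ \max_{X\in\W(r)}\ \min_{A\subset[k]}\Big(H\big(X_A,Y_r(X)\big)+\E\log p(X_A)\Big).
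\end{equation}
Each subset $A$ of the summands gives a first moment bound on the number of cubes that are hit. For $k=1$ there are two such bounds, and the interval $[0,1]$ interpolates between them. In the following two situations one parameter still suffices.

\begin{corollary}\label{cor:diag}
We have $P(\theta)\ge P(\tau,\dots,\tau)$
\begin{enumerate}
\item with $\tau=|\theta|/k$, if the $k$ IFSs and offspring distributions are copies of one another;
\item with $\tau=\max\{\theta_1,\theta_2\}$, if $k=2$ and both IFSs satisfy the open set condition.
\end{enumerate}
In both cases it suffices to consider diagonal $\theta$ in \eqref{eq:main} and \eqref{eq:cond}.
\end{corollary}
\begin{proof}
In case (1), $P$ is convex and symmetric. In case (2), a ball of radius $r$ contains $\pi(w)$ for boundedly many $w\in\W_j(r)$. So $(X_j,Y_r(X))$ almost determines $X$. As $p\le1$, it follows that $f_r(X;\{j\})\ge f_r(X;\{1,2\})-C$. Hence $f_r(X;\theta)\ge f_r(X;(\tau,\tau))-C$.
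\end{proof}

For example, keep each of the digits $0,1$ in base $L>k$ with probability $p>1/2$. No carries occur when $k$ independent copies of this set are added. Their sum therefore has dimension
\[
\min_{\tau\in[0,1]}\log_L\sum_{i=0}^k\Big(\binom ki p^k\Big)^\tau .
\]

\begin{corollary}\label{cor:free}
Let $d=1$ and $r_i=\rho\in(0,1)$ for all $i$. If $F$ is injective on $\W(\rho^n)$ for every $n$, then $D=\min\{1,\sum_js_j\}$.
\end{corollary}
\begin{proof}
We have $P(0)\le1$ and $P(1,\dots,1)=\sum s_j$, which gives one inequality. For the other, let $r=\rho^n$ and let the $X_j$ be independent with the natural laws. Then
\[
f_r(X;A)=\sum_{j\in A}s_j\log(1/r)+H\big(Y_r(X)\mid X_A\big).
\]
Up to $O(1)$, the last term is the entropy at scale $r$ of the self-similar measure obtained by summing the coordinates outside $A$. This measure has no exact overlaps. Its weights are at most $\prod_{j\notin A}\rho^{s_j}$. By Theorem~\ref{thm:EO}, the last term is at least $(\min\{1,\sum_{j\notin A}s_j\}-o(1))\log(1/r)$. Now apply \eqref{eq:var}.
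\end{proof}

\begin{proof}[Proof of the statements in Application~\ref{app:DS}]
The sets $E_1$ and $-E_2$ come from an integer family, with translations $i/L$ and $-i'/L$. For $r=L^{-n}$, the expectation in \eqref{eq:diag} is
\[
m_n(y)=\sum\Big\{\prod_lm(e_l):\ \sum_{l=1}^ne_lL^{n-l}=y\Big\}.
\]
Index rows and columns by $\{0,1\}$, so that $\mathbf M_\eta(u,v)=m(\eta+v-Lu)$. We claim that
\[
(\mathbf M_{\eta_1}\cdots\mathbf M_{\eta_n})(u_0,u_n)=m_n\Big(\sum_l\eta_lL^{n-l}+u_n-L^nu_0\Big).
\]
Indeed, the sequences $(e_l)$ counted on the right are those of the form $e_l=\eta_l+u_l-Lu_{l-1}$ with integer $u_l$. Only $|e_l|<L$ contribute, and then downward induction gives $u_l\in\{0,1\}$. Consequently $Z_r(\tau,\tau)$ is comparable to $\sum\|\mathbf M_{\eta_1}\cdots\mathbf M_{\eta_n}\|^\tau$. Corollary~\ref{cor:diag}(2) now gives the dimension.

Jensen's inequality gives $P(\tau,\tau)\ge1+\tau\chi/\log L$ for $\tau>0$. Conversely, suppose that $P(\tau,\tau)\ge1+c\tau$ for all $\tau$. By submultiplicativity, $\E\|\mathbf M_{\eta_1}\cdots\mathbf M_{\eta_n}\|^\tau\ge L^{cn\tau}$ for every $n$. Letting $\tau\to0$ gives $\chi\ge c\log L$. So \eqref{eq:cond} is equivalent to $\chi>0$. The statement about irrational $a$ follows from Theorem~\ref{thm:dim} and Corollary~\ref{cor:free}.
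\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}

For fixed $\bt$ the upper bound follows from \eqref{eq:first}. To obtain it for all $\bt$ at once, we bound the higher moments of $N_r$. For the lower bound, we convert the entropy inequalities in \eqref{eq:var} into a spread block, concatenate independent blocks, and apply Lemma~\ref{lem:perc}.

\subsection{Proof of the upper bound}
In this subsection the family is resonant. Call $v\in\I_j^*$ \emph{admissible} if it is a prefix of a word of $\W_j(r)$. For admissible $v$, let $\T_j[v]$ be the set of $w\in\W_j(r)$ that extend $v$ and would be retained if $v$ were retained. For a tuple $v$ of admissible words, let $N_r[v]$ be the number of values of $Y_r$ on $\prod_j\T_j[v_j]$. Put $b_r=\max_v\E N_r[v]$.

\begin{lemma}\label{lem:br}
For every $\bt$ we have $b_r\lesssim r^{-D}$.
\end{lemma}
\begin{proof}
By \eqref{eq:first} and Lemma~\ref{lem:limit}, $\E N_r\lesssim r^{-D}$. Let $k=1$. If $v\in\W(r)$, then $N_r[v]=1$. Otherwise, rescaling gives $\E N_r[v]\lesssim\E N_{r/|r_v|}\lesssim r^{-D}$.

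Let $k\ge2$. For any word $v\in\I_j^*$, the tree $\T_j$ contains a word of ratio exactly $r_v$ with probability at least $1/C$. To see this, write $r_v=\rho^nr_{v'}$ as in Fact~\ref{fact:align}(2). If $n\le n_1$, then $v$ itself has bounded length. Otherwise, with probability bounded below, some $w\in\W_j(\rho^{n-n_1})$ is retained and so is $\bar wv'$.

Now fix a tuple $v$ of admissible words. With probability at least $1/C$, there is a retained tuple $u$ such that $r_{u_j}=r_{v_j}$ when $v_j\notin\W_j(r)$, and $u_j\in\W_j(r)$ when $v_j\in\W_j(r)$. Take the first such $u$ in a fixed order. The subtrees below the $u_j$ are independent of this choice. So $F(\prod_j\T_j[u_j])$ is distributed as a translate of $F(\prod_j\T_j[v_j])$. Hence $\E N_r[v]\lesssim\E N_r$.
\end{proof}

\begin{lemma}\label{lem:upper}
Almost surely, $\udim\Lambda^{\bt}\le D^{\bt}$ for all $\bt$.
\end{lemma}
\begin{proof}
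Let $r\le1/2$. Let $N^{(j)}[v]$ be the expectation of $N_r[v]$ over the first $j$ trees, with the other trees fixed. Suppose that $v_j$ is the empty word. Then $N^{(j-1)}[v]$ is a monotone subadditive function of the set $\T_j[v_j]$. Lemma~\ref{lem:khas} gives
\[
\E\,N^{(j-1)}[v]^q\le\big(Cq\log(1/r)\big)^q\sum_{u}\E\,N^{(j)}[u]^q ,
\]
where $u$ runs over the at most $r^{-C}$ tuples obtained by replacing $v_j$ with an admissible word. Applying this for $j=1,\dots,k$, we obtain
\[
\E N_r^q\le r^{-Ck}\big(Cq\log(1/r)\big)^{kq}\,b_r^q,
\]
with $C$ independent of $q$, $r$ and $\bt$.

Fix $\varepsilon>0$. By Markov's inequality, $\PP(N_r^{\bt}>r^{-\varepsilon}b_r^{\bt})$ decays faster than any power of $r$, uniformly in $\bt$. A bounded set of parameters has an $r$-net of size $O(r^{-d\#\I})$. Moving $\bt$ by at most $r$ changes $N_r^{\bt}$ and $b_r^{\bt}$ by bounded factors. By the Borel--Cantelli lemma, almost surely $N_r^{\bt}\lesssim r^{-\varepsilon}b_r^{\bt}$ for all $\bt$ in the bounded set and all small $r=2^{-n}$. The set $\Lambda^{\bt}$ is covered by $CN_r^{\bt}$ balls of radius $r$, so Lemma~\ref{lem:br} completes the proof.
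\end{proof}

\subsection{Proof of the lower bound}
We first prove the following local statement, in which $D_*$ is defined by \eqref{eq:Dstar}.

\begin{lemma}\label{lem:local}
Assume that $d=1$ or that the family is resonant. If $0<s<D_*^{\bt_0}$, then $\bt_0$ has an open neighbourhood $\mathcal U$ such that, on an event of positive probability, $\dimH\Lambda^{\bt}\ge s$ for all $\bt\in\mathcal U$.
\end{lemma}

\subsubsection{From blocks to dimension}
In the next lemma, $\Sigma$ is built from the sets $\mathcal V_j^i$ of values of the words $X_j^i$. Note that $F(\Sigma_\T)\subset\Lambda$.

\begin{lemma}\label{lem:frost}
Let $0<r<1$ and $\Gamma\ge1$. Let $X^1,X^2,\dots$ be blocks whose words have bounded length. Suppose that
\[
a^i_j:=r^{-i}\,r_{X_j^1}\cdots r_{X_j^i}\le\Gamma\qquad\text{for all }i\ge0,\ j\in[k],
\]
and that $X^i$ is $(\delta_i,r,a^{i-1})$-spread for the parameter $\bt_0$. Then $\bt_0$ has an open neighbourhood $\mathcal U$ such that, on an event of positive probability, for all $\bt\in\mathcal U$,
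\[
\dimH F^{\bt}(\Sigma_\T)\ge\liminf_{m\to\infty}\frac{-\sum_{i\le m}\log(C_1\delta_i)}{m\log(1/r)} .
\]
The constant $C_1$ depends only on $d$ and $\Gamma R$.
\end{lemma}
\begin{proof}
Let $\mu$ be the product of the laws of the $X^i$. Take a small ball $\mathcal U$ around $\bt_0$ on which $|F_a^{\bt}-F_a^{\bt_0}|\le r$ for all $a\in[0,\Gamma]^k$. Given $m_1,\dots,m_k$, put $A_i=\{j:m_j\ge i\}$. The condition that $x_j|m_j=u_j$ for all $j$ prescribes $x^i_{A_i}$ for every $i$. By the block property, its probability is at most $2^{-\max_jm_j}p(u)$. So $\mathcal E(\mu)<\infty$, and Lemma~\ref{lem:perc} provides a random measure $\nu$.

For $\bt\in\mathcal U$, $y\in\R^d$ and $m\ge1$, consider the clopen set
\[
E=E(\bt,y,m)=\{x:\ |F^{\bt}(x|m)-y|\le(\Gamma R+3)r^m\}.
\]
For $i\le m$, equation \eqref{eq:concat} gives
\[
F(x|m)=F(x|(i-1))+r^{i-1}F_{a^{i-1}}(x^i)+r^iF_{a^i}(x^{i+1}\cdots x^m).
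\]
So if $x\in E$, then $F^{\bt_0}_{a^{i-1}}(x^i)$ lies in a ball of radius $(2\Gamma R+4)r$ determined by $x^1,\dots,x^{i-1}$. Expose the blocks one at a time, using the spread property for $i\le m$ and the block property for $i>m$. This yields
\[
\mu\{x\in E:\ x_j|m_j=u_j\text{ for all }j\}\le p(u)\,2^{-(\max_jm_j-m)^+}\prod_{i\le m}C_1\delta_i .
\]
Hence $\mathcal E(\mu|_E)\lesssim m^k\prod_{i\le m}C_1\delta_i$.

Let $s$ be smaller than the lower limit in the statement. By Lemma~\ref{lem:perc} and Markov's inequality, $\PP(\nu(E)>r^{sm})$ decays faster than any power of $r^m$, uniformly in $\bt$ and $y$. Take an $r^m$-net of points $y'\in B(0,R+1)$. Take also a net of parameters $\bt'\in\mathcal U$ such that each $F^{\bt}$ is uniformly within $r^m$ of some $F^{\bt'}$. Both nets have size polynomial in $r^{-m}$. By the Borel--Cantelli lemma, almost surely $\nu(E(\bt',y',m))\le r^{sm}$ for all large $m$ and all net points. Every set $\{x:F^{\bt}(x)\in B(y,r^m)\}$ with $\bt\in\mathcal U$ lies in one of these sets. On the event $\nu\ne0$, the mass distribution principle gives $\dimH F^{\bt}(\Sigma_\T)\ge s$ for all $\bt\in\mathcal U$. Finally, let $s$ increase along a sequence.
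\end{proof}

\subsubsection{Resonant families}
\begin{lemma}\label{lem:block}
Let the family be resonant and $0<s<D$. There are arbitrarily small $\lambda>0$ for which there is a $(\lambda^s,\lambda)$-spread block with all ratios equal to $\lambda$.
\end{lemma}
\begin{proof}
Fix $s<s'<s''<D$. By \eqref{eq:var}, for every small $r$ there is $X\in\W(r)$ with $f_r(X;A)\ge s''\log(1/r)$ for all $A$. The constants below depend neither on $r$ nor on $m$. Put
\[
\beta_A(x)=\PP\big(X_A=x_A,\ Y_r(X)=Y_r(x)\big),
\]
so that $f_r(X;A)=\E\log\big(p(X_A)/\beta_A(X)\big)$.

Let $X^1,\dots,X^m$ be independent copies of $X$, and let $\Xi=\bar X^1\cdots\bar X^m$. The coordinates of $\Xi$ have a common ratio in $[(\kappa r)^m,r^m]$. For fixed $r$, the number of its possible values is polynomial in $m$. By the law of large numbers and the pigeonhole principle, for all large $m$ there is an event $G$ with $\PP(G)\ge2^{-m}$ on which this ratio is a constant $\lambda_0$ and
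\begin{equation}\label{eq:typical}
\prod_i\beta_A(X^i)\le(2r^{s''})^m\prod_ip(X_A^i)\qquad\text{for all }A.
\end{equation}

Consider the event that $\Xi_A=u_A$ and $F(\Xi)\in B(y,(\kappa r)^m)$. Since $\W_j(r)$ is prefix-free, $u_A$ determines the values $x^i_A$ of all the $X_A^i$. Moreover, $\prod_ip(x_A^i)\le C^mp(u_A)$. If $\lambda'\ge(\kappa r)^{i-1}$ is the ratio of $\bar X^1\cdots\bar X^{i-1}$, then
\[
\big|F(\Xi)-F(\bar X^1\cdots\bar X^{i-1})-\lambda'F(X^i)\big|\le\lambda'Rr .
\]
So on this event, $X^1,\dots,X^{i-1}$ leave at most $C$ possible values for $Y_r(X^i)$. Write
\[
\PP(X=x^i)=\beta_A(x^i)\ \PP\big(X=x^i\mid X_A=x^i_A,\ Y_r(X)=Y_r(x^i)\big).
\]
On $G$, the product of the first factors is bounded by \eqref{eq:typical}. The product of the second factors, summed successively over $x^m,\dots,x^1$, contributes at most $C^m$. Therefore
\[
\PP\big(G,\ \Xi_A=u_A,\ F(\Xi)\in B(y,(\kappa r)^m)\big)\le(Cr^{s''})^m\,p(u_A).
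\]
A ball of radius $\lambda_0$ is covered by $C^m$ balls of radius $(\kappa r)^m$. So $\Xi$ conditioned on $G$ is $((Cr^{s''})^m,\lambda_0)$-spread, for a larger $C$. Fix $r$ so small that $Cr^{s''}\le(\kappa r)^{s'}$. Then this tuple is $(\lambda_0^{s'},\lambda_0)$-spread.

If $k=1$, it is a block as soon as $\lambda_0^{s'}\le1/2$, and we are done. Let $k\ge2$, so that $\lambda_0=\rho^n$ with $n$ large. If $w\in\W_j(r')$ has the natural law, then $\PP(\bar w=u)\le C(r')^{s_j}p(u)$. Define $U_j$ in this way with $r'=\rho^{n-n_1}$, and $V_j$ with a fixed small $r'$. Lemma~\ref{lem:link} gives a $(C\lambda_0^{s'},\lambda_0)$-spread block whose common ratio $\lambda<\lambda_0$ is a fixed multiple of $\lambda_0$. For large $m$ it is $(\lambda^s,\lambda)$-spread.
\end{proof}

Apply Lemma~\ref{lem:frost} to copies of this block, with $r=\lambda$ and $\Gamma=1$. The resulting bound $s-\log C_1/\log(1/\lambda)$ can be made arbitrarily close to $D$. This proves Lemma~\ref{lem:local} for resonant families.

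\subsubsection{Non-resonant families on the line}\label{sec:nonres}
Let $d=1$, and work with the parameter $\bt_0$. Classes with $D_J=0$ may be discarded, since their sums are independent of the rest and non-empty with positive probability. If one class remains, we are in the previous case. Otherwise let the remaining classes be $J_1,\dots,J_h$ with $h\ge2$, and fix $0<\varepsilon<\min_lD_{J_l}$.

\smallskip
\textbf{Step 1: homogeneous subsystems.}
For each class $J_l$, take a block from Lemma~\ref{lem:block} with exponent $D_{J_l}-\varepsilon/2$ and very small ratio $\lambda_l$. We may assume that the numbers $\ell_l=\log(1/\lambda_l)$ are pairwise incommensurable. Indeed, this is automatic for two classes in each of which all $\log|r_i|$ are commensurable. Any other class is a singleton and has a letter $i$ with $\log|r_i|/\ell_l\notin\mathbb Q$. Appending $2e$ copies of $i$ to its block, for $0\le e<h$, gives $h$ pairwise incommensurable values of $\ell_l$. One of them is incommensurable with the values for all other classes. The spread constant changes by a bounded factor, so the new word is still a block.

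For $j\in J_l$, let $\mathcal B_j$ be the set of values of the $j$-th coordinate of the block. Concatenating $n$ independent copies of this coordinate gives a random word $V_j^{(n)}\in\mathcal B_j^n$ with $\PP(V_j^{(n)}=u)\le2^{-n}p(u)$. Put
\[
K_l=\sum_{j\in J_l}\pi\big(\partial\T_j\cap\mathcal B_j^{\N}\big).
\]
By Lemma~\ref{lem:frost} and independence, there is an event $G$ of positive probability on which $\dimH K_l\ge D_{J_l}-\varepsilon$ for all $l$. Fix $0<s<\min\{1,\sum_l(D_{J_l}-\varepsilon)\}$. On $G$ we have $\dimH(K_1\times\dots\times K_h)>s$.

\smallskip
\textbf{Step 2: most relative scalings are good.}
Let $\mathbb G$ be the closure of the line $\{(T,\dots,T):T\in\R\}$ in the torus $\prod_l\R/\ell_l\Z$, with its Haar probability measure. Represent $g\in\mathbb G$ by coordinates $g_l\in[0,\ell_l)$. Put $a(g)_j=e^{g_l}$ for $j\in J_l$, and $\Gamma=\max_le^{\ell_l}$.

By Step 1, $\mathbb G$ projects onto each two-dimensional coordinate torus. So its Lie algebra lies in no hyperplane $\{v_l=v_{l'}\}$, and it contains a vector $v$ with distinct coordinates. For fixed $g$ and $\tau\in\R$, the coordinates of $g+\tau v$ have the form $g_l+\tau v_l+z_l\ell_l$ with $z\in\Z^h$. Apply Theorem~\ref{thm:GGW} for each $z$. On $G$, we obtain that
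\[
\dimH\sum_le^{g'_l}K_l>s\qquad\text{for }g'=g+\tau v\text{ and almost every }\tau .
\]

The rotation of $\mathbb G$ by $(T,\dots,T)$ is uniquely ergodic for all but countably many $T$. Let $r=e^{-T}$ tend to $0$ along a sequence of such $T$. Put $n_j=\lfloor T/\ell_l\rfloor-1$ for $j\in J_l$. Let $N'_r(g)$ be the number of values of $\lfloor F_{a(g)}(w)/r\rfloor$ on the retained $w\in\prod_j\mathcal B_j^{n_j}$. The set $\sum_le^{g_l}K_l$ is covered by $CN'_r(g)$ intervals of length $r$. Here and below, $C$ may depend on the blocks of Step 1.

By Fubini's theorem and the invariance of Haar measure, for almost every $g$ we have $r^sN'_r(g)\to\infty$ almost surely on $G$. By Fatou's lemma, $r^s\E N'_r(g)\to\infty$ for almost every $g$. So for small $r$, the set $\{g:\E N'_r(g)\ge r^{-s}\}$ has measure greater than $1-\varepsilon$.

Let $O$ consist of the $g'\in\mathbb G$ that have no zero coordinate and satisfy $\|a(g')-a(g)\|_\infty<r$ for some $g$ in this set. Then $O$ is open and has measure greater than $1-\varepsilon$. By Lemma~\ref{lem:rep}, for every $g'\in O$ there is a $(Cr^s,r,a(g'))$-spread random tuple in $\prod_j\mathcal B_j^{n_j}$.

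\smallskip
\textbf{Step 3: concatenation.}
Let $g^i=(iT,\dots,iT)\in\mathbb G$. For $j\in J_l$ and $i\ge1$ put
\[
n_j^i=\lfloor iT/\ell_l\rfloor-\lfloor(i-1)T/\ell_l\rfloor\in\{n_j+1,\ n_j+2\}.
\]
We construct blocks $X^i\in\prod_j\mathcal B_j^{n_j^i}$. If $g^{i-1}\in O$, apply Lemma~\ref{lem:link} to the tuple from Step 2, with $U_j=V_j^{(n_j)}$, $V_j=V_j^{(n_j^i-n_j)}$ and $\Gamma^3$ in place of $\Gamma$. This gives a $(Cr^s,r,a(g^{i-1}))$-spread block. If $g^{i-1}\notin O$, take independent coordinates $V_j^{(n_j^i)}$. This gives a $(1,r,a(g^{i-1}))$-spread block.

In the notation of Lemma~\ref{lem:frost} we have $a^i=a(g^i)$. By unique ergodicity, the set of $i$ with $g^i\in O$ has lower density at least $1-\varepsilon$. Lemma~\ref{lem:frost} therefore gives the lower bound $(1-\varepsilon)s-C/\log(1/r)$, with $C$ independent of $r$. Choosing first $\varepsilon$ and $s$, and then $r$, we can make this arbitrarily close to $D_*^{\bt_0}$. This completes the proof of Lemma~\ref{lem:local}.

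\subsubsection{From positive probability to probability one}\label{sec:01}
For $a\in\R^k$, let $a\bt$ be obtained from $\bt$ by multiplying $t_i$ by $a_j$ for each $i\in\I_j$. Apply Fact~\ref{fact:align} to each class separately. For $w\in\W(r)$, the vector $a(w)=(r_{\bar w_j}/r)_j$ then belongs to the compact set $\mathcal K$ of vectors in $[\kappa,1]^k$ that are constant on classes. Multiplying all translations of a class by a constant changes its entropies $f_r$ by $O(1)$. So $D_*^{a\bt}=D_*^{\bt}$ for $a\in\mathcal K$.

Let $0<s<D_*^{\bt_0}$. Cover $\mathcal K\bt_0$ by finitely many neighbourhoods from Lemma~\ref{lem:local}. Using a Lebesgue number of this cover, we find $c>0$ and an open set $\mathcal U'\ni\bt_0$ with the following property. For each $a\in\mathcal K$, on an event of probability at least $c$, we have $\dimH\Lambda^{a\bt}\ge s$ for all $\bt\in\mathcal U'$.

Condition on the retained words of the sets $\W_j(r)$. We can form $M_r=\min_j\#(\T_j\cap\W_j(r))$ retained tuples $w\in\W(r)$, any two of which differ in every coordinate. Their subtrees are independent. Each $\bar w$ is retained with conditional probability at least $1/C$. In that case
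\[
\Lambda^{\bt}\supset F^{\bt}(\bar w)+r\,\widetilde\Lambda^{a(w)\bt}\qquad\text{for all }\bt,
\]
where $\widetilde\Lambda$ is the copy of $\Lambda$ generated by the subtrees below $\bar w$. So, outside an event of conditional probability at most $(1-c/C)^{M_r}$, we have $\dimH\Lambda^{\bt}\ge s$ for all $\bt\in\mathcal U'$. On non-extinction, $M_r\to\infty$ almost surely as $r\to0$. Hence the bound holds almost surely on non-extinction.

For each rational $s>0$, countably many of the sets $\mathcal U'$ cover $\{\bt:D_*^{\bt}>s\}$. Thus, almost surely on non-extinction,
\begin{equation}\label{eq:lower}
\dimH\Lambda^{\bt}\ge D_*^{\bt}\qquad\text{for all }\bt .
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{thm:dim}}
The upper box dimension of a sum is at most the sum of the upper box dimensions. Applying Lemma~\ref{lem:upper} to each class, we find that almost surely $\udim\Lambda^{\bt}\le D_*^{\bt}$ for all $\bt$. Together with \eqref{eq:lower}, this shows that the Hausdorff, box and packing dimensions all equal $D_*^{\bt}$.

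It remains to check the deterministic identity $D=D_*$ for each fixed $\bt$. By \eqref{eq:first}, Markov's inequality and the Borel--Cantelli lemma, $\udim\Lambda\le D$ almost surely. So \eqref{eq:lower} gives $D_*\le D$. The reverse inequality is \eqref{eq:Dstar}.\qed

\section{Proof of Theorem~\ref{thm:leb}}

We attach a Lyapunov exponent $\gamma$ to the fibres of $F$. We then show that both \eqref{eq:cond} and positive measure correspond to $\gamma>0$.

Let $\mathcal D=\prod_j\I_j$, so that $\W(L^{-n})=\mathcal D^n$. Let $K=F(\mathcal D^{\N})$ be the deterministic sum. For $w\in\mathcal D^n$ put $S_w(z)=F(w)+L^{-n}z$. Then $K=\bigcup_{w\in\mathcal D^n}S_wK$ and $S_w^{-1}z\equiv L^nz\pmod{\Z^d}$. For $z\in K$ define
\[
\Omega_n(z)=\{w\in\mathcal D^n:\ z\in S_wK\},\qquad
g_n(z)=\max_{X\in\Omega_n(z)}\ \min_{A\ne\emptyset}f(X;A).
\]
Note that $|g_n|\le Cn$.

Suppose that $\Leb(K)>0$. The image of $K$ in $\R^d/\Z^d$ is closed, has positive measure, and is mapped into itself by $\xi\mapsto L\xi$. By ergodicity it is the whole torus. So we may define
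\[
\gamma_n(\xi)=\min\{g_n(z):\ z\in K,\ z\equiv\xi\},
\]
which is a minimum over boundedly many points. This sequence is superadditive:
\begin{equation}\label{eq:super}
\gamma_{n+m}(\xi)\ge\gamma_n(\xi)+\gamma_m(L^n\xi).
\end{equation}
To see this, take $X$ optimal for $g_n(z)$ and, given $X$, take $X'$ optimal for $g_m(S_X^{-1}z)$. Then use $H(X_AX'_A)\ge H(X_A)+H(X'_A\mid X)$. By Kingman's theorem, $\gamma_n/n$ converges almost everywhere and in mean to a constant $\gamma$.

\begin{fact}\label{fact:density}
If $G\subset K$ has positive measure and $S_wG\subset G$ for all $w$, then $\Leb(K\setminus G)=0$.
\end{fact}
\begin{proof}
For $z\in K$ and $w\in\Omega_n(z)$, the ball $B(z,2RL^{-n})$ contains $S_wG$, which has measure $L^{-dn}\Leb(G)$. So no point of $K$ is a density point of $K\setminus G$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Condition \eqref{eq:cond} holds if and only if $\Leb(K)>0$ and $\gamma>0$.
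\end{lemma}
\begin{proof}
Write $r=L^{-n}$. Suppose that $\Leb(K)>0$ and $\gamma>0$. Take $\xi$ uniform on the torus, and choose $z\in K$ with $z\equiv\xi$ measurably. Given $z$, let $X$ be optimal for $g_n(z)$. The law of $z$ has density at most $1$, and $|F(X)-z|\le Rr$. Hence $H(Y_r(X))\ge dn\log L-C$ and $H(X_A\mid Y_r(X))\ge H(X_A\mid z)-C$. So $f_r(X;A)\ge dn\log L+\int\gamma_n-C$ for $A\ne\emptyset$. It follows that $P(\theta)\ge d+\gamma\max_j\theta_j/\log L$, which gives \eqref{eq:cond}.

Conversely, assume \eqref{eq:cond}. Replacing each $p_i$ by $L^{-c}p_i$ multiplies $Z_r(\theta)$ by $L^{-cn|\theta|}$. By Lemma~\ref{lem:limit}, and Lemma~\ref{lem:entropy}(2) for these new weights, there are $X^{(n)}\in\mathcal D^n$ with
\[
f_r(X^{(n)};A)\ge(d+c\,\#A)\,n\log L-o(n)\qquad\text{for all }A .
\]

Let $\mathcal X$ be the set of pairs $(x,\eta)$, with $x\in\mathcal D^{\N}$ and $\eta_l\in\{0,\dots,L-1\}^d$, such that $F(x)\equiv\sum_{l\ge1}\eta_lL^{-l}\pmod{\Z^d}$. This set is compact and invariant under the shift $\sigma$. We write $x|n$ and $\eta|n$ for the first $n$ symbols. On $\mathcal X$, the quantities $F(x|n)$ and $\eta|n$ almost determine each other.

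Extend $X^{(n)}$ to a random element of $\mathcal X$, with law $\mu_n$. Let $\mu$ be a weak limit point of $\frac1n\sum_{l<n}\sigma_*^l\mu_n$. Then $\mu$ is invariant. The entropy estimate in Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wa}, applied to the process $(x_A,\eta)$, gives
\[
h_\mu(x_A,\eta)+\int\log p\big((x|1)_A\big)\,d\mu\ge(d+c\,\#A)\log L\qquad\text{for all }A,
\]
where $h_\mu$ denotes the entropy rate. For $A=\emptyset$, this says that the $\eta_l$ are independent and uniform. So $F_*\mu$ is absolutely continuous, and $\Leb(K)>0$.

The entropy of $n$ symbols of a stationary process is at least $n$ times its entropy rate. Also $H_\mu(F(x|n))\le dn\log L+C$. Therefore
\begin{equation}\label{eq:fibre}
H_\mu\big((x|n)_A\mid F(x|n)\big)+\int\log p\big((x|n)_A\big)\,d\mu\ge c\,\#A\;n\log L-C .
\end{equation}
Fix $\theta$ and put $\phi_n(x)=\log\|\{w\in\mathcal D^n:F(w)=F(x|n)\}\|_\theta$. By Lemma~\ref{lem:entropy}(1) and concatenation of independent tuples, $\phi_{n+m}\ge\phi_n+\phi_m\circ\sigma^n$. By the same lemma and \eqref{eq:fibre}, $\int\phi_n\,d\mu\ge c|\theta|n\log L-C$. Kingman's theorem shows that $\lim\phi_n/n\ge c|\theta|\log L$ on a set of positive $\mu$-measure.

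The set in the definition of $\phi_n(x)$ is contained in $\Omega_n(F(x))$. Hence
\[
G_\theta=\Big\{z\in K:\ \liminf_n\tfrac1n\log\|\Omega_n(z)\|_\theta\ge c|\theta|\log L\Big\}
\]
has positive Lebesgue measure. For $w\in\mathcal D^m$ we have $w\,\Omega_n(z)\subset\Omega_{n+m}(S_wz)$, so $S_wG_\theta\subset G_\theta$. By Fact~\ref{fact:density}, almost every $z\in K$ lies in $G_\theta$ for all rational $\theta$. For such $z$, \eqref{eq:lip} and Lemma~\ref{lem:entropy}(3) give $\liminf g_n(z)/n\ge c\log L$. Thus $\gamma\ge c\log L>0$.
\end{proof}

\begin{lemma}\label{lem:suff}
If $\Leb(K)>0$ and $\gamma>0$, then $\PP(z\in\Lambda)>0$ for almost every $z\in K$.
\end{lemma}
\begin{proof}
Fix $n$ with $\beta=\int\gamma_n>0$. For $z\in K$, let $\mu_z$ be an optimal law for $g_n(z)$, chosen to depend only on the set $\Omega_n(z)$. Only finitely many laws occur. By the ergodic theorem, almost every $z\in K$ satisfies $\frac1m\sum_{i<m}\gamma_n(L^{ni}z)\to\beta$. Fix such a point $z$.

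Put $z_0=z$. For $i\ge1$, draw $x^i$ from $\mu_{z_{i-1}}$ and put $z_i=S_{x^i}^{-1}z_{i-1}$. The law $\mu$ of $x=(x^i)_i$ on $\Sigma=(\mathcal D^n)^{\N}$ is supported on the closed set $F^{-1}(z)$. For $A\ne\emptyset$ let
\[
I_A^i=\log\frac{p(x_A^i)}{\mu_{z_{i-1}}\{w:\ w_A=x_A^i\}} .
\]
These variables are uniformly bounded. The conditional mean of $I_A^i$ given the past is at least $g_n(z_{i-1})\ge\gamma_n(L^{n(i-1)}z)$. By the strong law for martingale differences and the choice of $z$, we have $I_A^i\ge\beta+e_A^i$, where $\sum_{i\le m}e_A^i=o(m)$ almost surely. So there are a constant $R'$ and a set $G$ with $\mu(G)>0$ on which
\[
\Big|\sum_{i\le m}e_A^i\Big|\le\frac{\beta m}{4k}+R'\qquad\text{for all }m\text{ and all }A\ne\emptyset .
\]

Given $m_1,\dots,m_k$, put $m=\max_jm_j$ and $A_i=\{j:m_j\ge i\}$. The sets $A_1,\dots,A_m$ are non-empty and form at most $k$ constant runs. Hence $\sum_{i\le m}I^i_{A_i}\ge\beta m/2-2kR'$ on $G$. Factor $\mu_{z_{i-1}}(x^i)$ into the probability of $x^i_{A_i}$ and the conditional probability of the other coordinates. When all $x^i_{A_i}$ are prescribed, the products of the conditional factors sum to at most $1$. Therefore
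\[
\mu\{x\in G:\ x_j^1\cdots x_j^{m_j}=u_j\text{ for all }j\}\le e^{2kR'-\beta m/2}\,p(u).
\]
So $\mathcal E(\mu|_G)<\infty$. By Lemma~\ref{lem:perc}, $\Sigma_\T$ meets $F^{-1}(z)$ with positive probability.
\end{proof}

\begin{lemma}\label{lem:nec}
Suppose that every offspring distribution gives the empty set probability at least $q_0>0$. If $\PP(\Leb(\Lambda)>0)>0$, then $\Leb(K)>0$ and $\gamma>0$.
\end{lemma}
\begin{proof}
The set $\{z\in K:\PP(z\in\Lambda)>0\}$ has positive measure and is mapped into itself by every $S_w$. By Fact~\ref{fact:density} it has full measure in $K$. Fix $z$ in this set.

Let $\mathcal M_n$ be a largest family of retained tuples in $\Omega_n(z)$ any two of which differ in every coordinate. Let $M_n=\#\mathcal M_n$. By maximality, every retained tuple in $\Omega_n(z)$ uses one of the $kM_n$ words that occur in $\mathcal M_n$. If all these words have empty offspring sets, then $z\notin\Lambda$. Thus
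\[
\PP(z\notin\Lambda\mid\text{the first $n$ levels of the trees})\ge q_0^{kM_n}.
\]
By L\'evy's zero--one law, $M_n\to\infty$ almost surely on the event $z\in\Lambda$.

Fix $M$ and take $n$ large. Condition on $M_n\ge M$, and let $X$ be a uniformly chosen member of $\mathcal M_n$. For $A\ne\emptyset$, at most one member agrees with a given $u$ on $A$, and then all $u_j$, $j\in A$, are retained. So
\[
\PP(X_A=u_A)\le\frac{p(u_A)}{M\,\PP(M_n\ge M)} .
\]
It follows that $\liminf g_n(z)\ge\log\big(M\,\PP(z\in\Lambda)\big)$. Since $M$ is arbitrary, $g_n(z)\to\infty$. Hence $\gamma_n\to\infty$ almost everywhere.

Choose $n'$ such that $G=\{\xi:\gamma_n(\xi)\ge1\text{ for all }n\ge n'\}$ has positive measure. For almost every $\xi\in G$, the $m$-th return time $\tau_m$ to $G$ under multiplication by $L^{n'}$ satisfies $\tau_m/m\to1/\Leb(G)$. By \eqref{eq:super}, $\gamma_{n'\tau_m}(\xi)\ge m$. Hence $\gamma\ge\Leb(G)/n'>0$.
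\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:leb}]
Assume \eqref{eq:cond}. Lemmas~\ref{lem:gamma} and~\ref{lem:suff} and Fubini's theorem give $\PP(\Leb(\Lambda)>0)>0$. As in Section~\ref{sec:01}, given the first $n$ levels, $\Lambda$ contains $\min_j\#(\T_j\cap\I_j^n)$ independent scaled copies of itself. This number tends to infinity on non-extinction, which proves (1). Part (2) follows from Lemmas~\ref{lem:nec} and~\ref{lem:gamma}.
\end{proof}

\appendix

\section{A moment bound for subadditive functions}
We use the notation of the proof of the upper bound. The argument is that of Khas'minskii's lemma \cite{Kh}, applied to a depth-first exploration of the tree.

\begin{lemma}\label{lem:khas}
Let $r\le1/2$. Let $\phi$ be a monotone subadditive function on the subsets of $\W_j(r)$ with $\phi(\emptyset)=0$. Put $b=\max_v\E\phi(\T_j[v])$, the maximum being over admissible words. Then, for every integer $q\ge1$,
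\[
\E\,\phi\big(\T_j\cap\W_j(r)\big)^q\le q!\,\big(Cb\log(1/r)\big)^q,
\]
where $C$ depends only on the alphabet and the ratios.
\end{lemma}
\begin{proof}
List $\W_j(r)$ lexicographically as $w_1,w_2,\dots$. Let $\mathcal G_l$ be generated by the offspring sets of the proper prefixes of $w_1,\dots,w_l$. The increment
\[
\Delta_l=\phi(\T_j\cap\{w_1,\dots,w_l\})-\phi(\T_j\cap\{w_1,\dots,w_{l-1}\})
\]
is non-negative and $\mathcal G_l$-measurable. Every $w_{l'}$ with $l'\ge l$ either equals $w_l$ or extends a later sibling of a prefix of $w_l$. This gives at most $C\log(1/r)$ admissible words $v$, and for each of them $\T_j[v]$ is independent of $\mathcal G_l$. By subadditivity and monotonicity, $\sum_{l'\ge l}\Delta_{l'}\le\sum_v\phi(\T_j[v])$. Hence
\[
\E\Big[\sum_{l'\ge l}\Delta_{l'}\ \Big|\ \mathcal G_l\Big]\le Cb\log(1/r).
\]
Now $(\sum_l\Delta_l)^q\le q!\sum_{l_1\le\dots\le l_q}\Delta_{l_1}\cdots\Delta_{l_q}$. Sum over $l_q,\dots,l_1$ in this order, conditioning each time.
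\end{proof}

\section{Two theorems from the literature}
The first is the case $m=1$ of \cite[Theorem 1.1]{GGW}, for the curve with derivative $(\alpha_le^{v_l\tau})_l$. This curve is non-degenerate by the Vandermonde determinant. For $h=2$ the statement is Marstrand's projection theorem.

\begin{theorem}[Gan, Guo and Wang]\label{thm:GGW}
Let $h\ge2$, let $v_1,\dots,v_h$ be distinct real numbers, and let $\alpha_1,\dots,\alpha_h$ be non-zero. For every compact $E\subset\R^h$ and almost every $\tau\in\R$,
\[
\dimH\Big\{\sum_l\alpha_le^{v_l\tau}x_l:\ x\in E\Big\}=\min\{1,\dimH E\}.
\]
\end{theorem}

The second is used only in Corollary~\ref{cor:free}. It combines exact dimensionality \cite{FH} with the exact overlaps theorem. The latter is due to Rapaport \cite{Ra} for algebraic $\rho$, which covers Application~\ref{app:DS}. The general case is proved in the preprints \cite{KK,OA}.

\begin{theorem}\label{thm:EO}
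Let $\zeta$ be the self-similar measure of an IFS $\{\rho x+t_i\}$ on $\R$ with probability vector $\mathbf q$. Assume that distinct words define distinct maps. Then the entropy of $\zeta$ with respect to the grid of mesh $r$, divided by $\log(1/r)$, tends to $\min\{1,H(\mathbf q)/\log(1/\rho)\}$ as $r\to0$.
\end{theorem}

\end{document}
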